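\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\vol}{vol}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\B}{\mathsf{B}}

\begin{document}

\title{On shrinking targets for arbitrary toral endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $T$ be the endomorphism of $\T^d$ given by a non-singular
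  integer matrix $A$, and let $W_\tau$ consist of the points $x$
  with $T^nx\in B(z_n,e^{-n\tau})$ for infinitely many $n$. We find
  an explicit formula for the Hausdorff dimension of $W_\tau$, in
  terms of the factorisation of the characteristic polynomial over
  $\Q$. It holds for all targets $(z_n)$ when $\tau$ is below an
  explicit threshold, which is infinite for expanding matrices. From
  the threshold on, it gives the largest and the typical dimension,
  and $W_\tau$ can be empty. We also compute the dimension for the
  target $0$ for all $A$ and $\tau$, prove zero--full laws for
  Hausdorff measures, and solve the recurrence problem for all
  ergodic $T$. The formula disproves a conjecture of Hu, Huang, Li
  and Wu.
\end{abstract}

\maketitle

\section{Introduction}

Given a map $T$ of a metric space and a sequence of balls with
decreasing radii, one may ask how many points have their $n$-th
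iterate in the $n$-th ball for infinitely many $n$. This is the
\emph{shrinking target problem} of Hill and Velani \cite{HV95}, a
dynamical relative of the Jarn\'{\i}k--Besicovitch theorem. A recent
account of the subject is given in \cite{survey}.

In this paper $A$ is a $d\times d$ integer matrix with
$\det A\neq0$, and $Tx=Ax \bmod 1$ on the torus $\T^d=\R^d/\Z^d$,
which carries the Lebesgue measure $\mu$. For points $z_n\in\T^d$
and a function $\psi\colon\N\to(0,\infty)$, put
\[
  W(\psi)=\limsup_{n\to\infty}E_n,\qquad E_n=T^{-n}B(z_n,\psi(n)).
\]
We write $W_\tau$ for this set when $\psi(n)=e^{-n\tau}$.

For expanding $A$, the Hausdorff dimension of $W_\tau$ is known when
$\tau$ is large, by Hill and Velani \cite{HV99}, and when the
eigenvalues are rational; see \cite{HV99}, Li, Liao, Velani and
Zorin \cite{LLVZ}, and Hu, Huang, Li and Wu \cite{HHLW}. Hu,
Persson, Wu and Zhang \cite{HPWZ} found the dimension for hyperbolic
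$2\times2$ matrices, gave a lower bound for all expanding matrices,
and showed that in general the dimension may depend on the targets.
The first version of \cite{HPWZ} states the lower bound as an
equality, but it was shown in \cite{HHLW} that it can be strict. The
latter paper computes the dimension for some matrices with
irrational eigenvalues. It also proves an upper bound in terms of
the successive minima of $A^{-n}\Z^d$, and conjectures that this
bound is the dimension.

We give a formula for all matrices in all dimensions, and determine
exactly when it holds for all targets. It shows that the conjecture
fails for an expanding $3\times3$ matrix. We then refine the formula
to a zero--full law for Hausdorff measures. Such laws were obtained
by He for diagonal matrices, see \cite{survey}.

\section{Results}

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A$, with
multiplicity, numbered so that the numbers $l_j=\log|\lambda_j|$ are
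non-decreasing. Write the characteristic polynomial $\chi$ as a
product of monic irreducible polynomials in $\Z[x]$, not necessarily
distinct. This partitions $\{1,\dots,d\}$ into \emph{blocks} $I$,
one for each factor, such that the $\lambda_j$ with $j\in I$ are the
roots of that factor. For $\tau>0$ define
\begin{equation}\label{eq:s}
  s(\tau)=s(\chi,\tau)=\min_{k\,:\,\tau+l_k>0}\ \sum_{I}
  \min\Biggl\{\#I,\ \frac{\sum_{j\in I}\max\{l_j,l_k\}}{\tau+l_k}
  \Biggr\}.
\end{equation}
For an irreducible factor $p$, let
\[
  t(p)=\begin{cases}
    \max\{-\log|\lambda| : p(\lambda)=0\} & \text{if } p(0)=\pm1,\\
    \infty & \text{otherwise},
  \end{cases}
\]
and put $\tau_*=\min_p t(p)$. Thus $\tau_*=\infty$ if and only if no
eigenvalue is an algebraic unit, which is the case for expanding
matrices. By Kronecker's theorem, $\tau_*>0$ if and only if no
eigenvalue is a root of unity, that is, if and only if $T$ is
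ergodic. The \emph{lower order} of $\psi$ is
$\liminf -n^{-1}\log\psi(n)$. The large intersection class
$\mathscr{G}^s$ is defined in Section~\ref{sec:hmd}.

\begin{theorem}\label{the:main}
  Let $A$ be a non-singular $d\times d$ integer matrix and let
  $\tau>0$. Then $\dimh W_\tau\le s(\tau)$ for every sequence
  $(z_n)$.
  \begin{enumerate}
  \item[(i)] If $\tau<\tau_*$, then $\dimh W_\tau=s(\tau)$ for every
    $(z_n)$. More generally, $\dimh W(\psi)=s(\tau)$ for every
    $\psi$ of lower order $\tau$.
  \item[(ii)] If $\tau\ge\tau_*$, then $\dimh W_\tau=s(\tau)$
    whenever $\bigcup_nT^{-n}\{z_n\}$ is dense, but
    $W_\tau=\emptyset$ for some $(z_n)$.
  \end{enumerate}
  In both cases of equality, if $s(\tau)>0$ then
  $W_\tau\in\mathscr{G}^{s(\tau)}$ and
  $\cH^{s(\tau)}(W_\tau)=\infty$.
\end{theorem}

\begin{remark}
  The density condition in (ii) holds for almost every sequence
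  $(z_n)$. If $T$ is ergodic, it also holds for almost every
  constant sequence, because $\bigcup_nT^nO$ has full measure for
  every ball $O$.

  If $\chi$ is irreducible, then \eqref{eq:s} is the expression of
  Hill and Velani,
  \[
    s(\tau)=\min_{k\,:\,\tau+l_k>0}
    \frac{kl_k+\sum_{j>k}l_j}{\tau+l_k}.
  \]
  This vanishes for $\tau>\tau_*$, so it is the dimension for all
  targets and all $\tau\ne\tau_*$. For $d=2$ we recover the theorem
  on hyperbolic matrices in \cite{HPWZ}. If $A$ is expanding with
  rational eigenvalues, we recover the formula of \cite{LLVZ,HHLW}.
\end{remark}

The classical target $0$ is not typical when $\tau\ge\tau_*$. Let
$p_1^{m_1},\dots,p_q^{m_q}$ be the elementary divisors of $A$ over
$\Q$. Put
\[
  \chi_\tau=\prod_{t(p_i)>\tau}p_i^{m_i}\prod_{t(p_i)=\tau}p_i^{m_i-1},
\]
and let $k_\tau$ be the number of roots of modulus $e^{-\tau}$ of
$\prod_{t(p_i)=\tau}p_i$, with multiplicity. We set $s(1,\tau)=0$.

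\begin{theorem}\label{the:zero}
  Let $A$ be a non-singular integer matrix and let $z_n=0$ for all
  $n$. Then $\dimh W_\tau=k_\tau+s(\chi_\tau,\tau)$ for every
  $\tau>0$.
\end{theorem}

For $\tau\ge\tau_*$ and targets not covered by these two theorems,
we prove only that the dimension lies between $0$ and $s(\tau)$.

We turn to Hausdorff measures. A \emph{dimension function} is a
continuous non-decreasing function $f\colon(0,\infty)\to(0,\infty)$
with $f(0+)=0$ and $f(r)/r^d$ non-increasing. A set $G$ is
\emph{$\cH^f$-full} if $\cH^f(G\cap O)=\cH^f(O)$ for all open $O$.
The Hausdorff content $\cH^f_\infty(E_n)$ does not depend on $z_n$,
and Proposition~\ref{pro:content} computes it up to constants. For
instance, if $A$ is diagonalisable over $\mathbb{C}$, then
\[
  \cH^f_\infty(E_n)\asymp\inf_{0<r\le1}\frac{f(r)}{r^d}
  \prod_I\min\Bigl\{1,\prod_{j\in I}\max\{\psi(n),r|\lambda_j|^n\}\Bigr\}.
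\]

\begin{theorem}\label{the:measure}
  Let $f$ be a dimension function and $\psi$ any positive function.
  If $\sum_n\cH^f_\infty(E_n)$ converges, then $\cH^f(W(\psi))=0$.
  If it diverges, then $W(\psi)$ is $\cH^f$-full in each of the
  following cases:
  \begin{enumerate}
  \item[(a)] for every $(z_n)$, if $\tau_*=\infty$;
  \item[(b)] for every $(z_n)$, if $0<\tau_*<\infty$ and $f(r)=r^s$
    with $s(\tau_*)<s\le d$;
  \item[(c)] for almost every constant sequence $(z_n)$, if
    $\tau_*>0$;
  \item[(d)] for almost every sequence $(z_n)$, for any $A$.
  \end{enumerate}
  The statement in \textup{(b)} is false for every
  $s\in(0,s(\tau_*)]$.
\end{theorem}

The method also applies to the recurrence set
\[
  R(\psi)=\limsup_{n\to\infty}E_n',\qquad
  E_n'=\{\,x : T^nx\in B(x,\psi(n))\,\}.
\]
Its dimension was found by Hu and Persson \cite{HP1,HP2} for
hyperbolic $2\times2$ matrices, and in \cite{HL,HHLW} for some
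classes of expanding matrices. Let $s^+(\tau)$ be given by
\eqref{eq:s} with every $l_j$ replaced by $l_j^+=\max\{l_j,0\}$.

\begin{theorem}\label{the:recurrence}
  Let $A$ be a non-singular integer matrix such that $T$ is ergodic.
  For every dimension function $f$ and every $\psi$, the set
  $R(\psi)$ is $\cH^f$-null or $\cH^f$-full according as
  $\sum_n\cH^f_\infty(E_n')$ converges or diverges. If $\psi$ has
  lower order $\tau\in(0,\infty)$, then $\dimh R(\psi)=s^+(\tau)$.
\end{theorem}

Section~\ref{sec:hmd} contains two general lemmas on limsup sets. In
Section~\ref{sec:upper} we compute the content of $E_n$, which gives
the upper bound. The proofs of the theorems follow in
Sections~\ref{sec:main}--\ref{sec:measure}, and
Section~\ref{sec:examples} contains examples.

The proofs rest on two observations. First, $E_n$ is a translate of
a finite group plus a convex body, so its local structure is
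governed by the volumes of its neighbourhoods. Second, the convex
bodies that occur are almost invariant under $A$. This forces those
volumes to be determined by finitely many invariant rational
subspaces.

\section{Hausdorff measure and dimension}\label{sec:hmd}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $A$,
$f$ and other fixed parameters, and $a\asymp b$ if
$a\lesssim b\lesssim a$. The content $\cH^f_\infty(E)$ is the
infimum of $\sum f(\operatorname{diam}U_i)$ over all countable
covers of $E$. For a half-open dyadic cube $Q$, let $f(Q)$ be the
value of $f$ at its side length $|Q|$. Falconer's class
$\mathscr{G}^s$ \cite{F94} consists of the $G_\delta$ sets $G$ such
that $\sum|Q_i|^t\ge|Q|^t$ whenever $t<s$ and the dyadic cubes $Q_i$
cover the part of $G$ in a dyadic cube $Q$. It is closed under
countable intersections, and its members have dimension at least $s$.

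The first lemma is a form of the mass transference principle of
Beresnevich and Velani \cite{BV}, in the version for open sets
developed by Koivusalo and Rams \cite{KR} and He \cite{He}. We
include a proof of the form that we need.

\begin{lemma}\label{lem:mtp}
  Let $U_1,U_2,\dots$ be open sets such that, for every $N$,
  \begin{equation}\label{eq:mtp}
    \limsup_{r\to0}r^{-d}\,\cH^f_\infty(U_N\cap B(x,r))>0
    \quad\text{for almost every }x.
  \end{equation}
  Then $G=\bigcap U_N$ is $\cH^f$-full. If $f(r)=r^s$, then
  $G\in\mathscr{G}^s$.
\end{lemma}

\begin{proof}
  Let $O$ be open, and let disjoint dyadic cubes $Q_i$ with
  $\sum f(Q_i)<\infty$ cover $G\cap O$. We claim that
  $Z=O\setminus\bigcup Q_i$ is a null set.

  We first show that if $O'\subset O$ is open and $\mu(Z\cap O')>0$,
  then $\mu(Z\cap O'\cap U_N)>0$. Suppose not, and partition
  $O'\cap U_N$ into dyadic cubes $P$. The $Q_i$ cover almost all of
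  each $P$. So either $P$ lies in some $Q_i$, or
  $f(P)\le\sum_{Q_i\subset P}f(Q_i)$, because $f(r)/r^d$ is
  non-increasing. In the second case replace these $Q_i$ by $P$. The
  new cubes $Q_i'$ cover $O'\cap U_N$, and the function
  $h=\sum f(Q_i')\mu(Q_i')^{-1}\mathbf{1}_{Q_i'}$ is integrable and
  vanishes almost everywhere on $Z$. Almost every $x\in Z\cap O'$ is
  a density point of $Z$ and a Lebesgue point of $h$ with $h(x)=0$.
  For such $x$ and small $r$, every $Q_i'$ that meets $B(x,r)$ has
  side at most $r$, and therefore
  \[
    \cH^f_\infty(U_N\cap B(x,r))\lesssim
    \int_{B(x,(1+\sqrt d)r)}h\,\mathrm{d}\mu=o(r^d).
  \]
  This contradicts \eqref{eq:mtp}.

  If $\mu(Z)>0$, we can thus choose, starting from $O_0=O$, open
  balls $O_N$ with $\mu(Z\cap O_N)>0$ and
  $\overline{O}_N\subset(O_{N-1}\cap U_N)\setminus\overline{Q}_N$. A
  point of $\bigcap O_N$ lies in $G\cap O$ but in no $Q_i$. This
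  proves the claim.

  Hence any cover of $G\cap O$ by dyadic cubes of side at most
  $\delta$ has $\sum f(Q_i)\ge f(\delta)\delta^{-d}\mu(O)$. If
  $f(r)/r^d\to\infty$ as $r\to0$, this gives $\cH^f(G\cap O)=\infty$
  for $O\neq\emptyset$. Otherwise $\cH^f$ is a multiple of $\mu$,
  and the claim gives $\mu(G)=1$. Taking for $O$ the interior of a
  dyadic cube gives the last statement.
\end{proof}

The second lemma is a variant of the divergence Borel--Cantelli
lemma; see \cite{BHV} for closely related statements.

\begin{lemma}\label{lem:bc}
  Let $F_n\subset\T^d$ be measurable with $\sum\mu(F_n)=\infty$.
  Suppose that there are $C,\varepsilon>0$ such that for $m<n$
  \begin{equation}\label{eq:qi}
    \mu(F_m\cap F_n)\le C\mu(F_m)\mu(F_n)
    +Ce^{-\varepsilon(n-m)}\bigl(\mu(F_m)+\mu(F_n)\bigr),
  \end{equation}
  and such that every ball $O$ satisfies
  $\mu(F_n\cap O)\ge C^{-1}\mu(F_n)\mu(O)$ for all large $n$. Then
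  $\mu(\limsup F_n)=1$.
\end{lemma}

\begin{proof}
  By \eqref{eq:qi}, the functions
  $\sum_{n\le N}\mathbf{1}_{F_n}/\sum_{n\le N}\mu(F_n)$ are bounded
  in $L^2$. Let $h$ be a weak limit point. Then
  $\int_Oh\,\mathrm{d}\mu\ge C^{-1}\mu(O)$ for all balls $O$, so
  $h\ge C^{-1}$ almost everywhere. On the other hand, the integral
  of $h$ over the complement of $\bigcup_{n>k}F_n$ is zero for every
  $k$.
\end{proof}

\section{The upper bound}\label{sec:upper}

Let $\Pi\colon\R^d\to\T^d$ be the projection and $\B$ the open unit
ball of $\R^d$. A \emph{body} is a non-empty bounded open convex set
$C=-C$. Consider sets of the form $G=\Gamma+\Pi C$, where $\Gamma$
is a finite subgroup of $\T^d$ and $C$ is a body, and put
$G^{(c)}=\Gamma+\Pi(cC)$. Balls centred at $0$ have this form, and
so do sums of such sets. Since $cC$ is covered by at most $(2c+1)^d$
translates of $C$,
\begin{equation}\label{eq:doubling}
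  \mu(G^{(c)})\asymp\mu(G)\qquad\text{for each fixed }c>0.
\end{equation}
The following estimate is of a kind familiar from additive
combinatorics \cite{TV}.

\begin{lemma}\label{lem:homogeneous}
  For two such sets $G,H$ and all $x,y\in\T^d$,
  \[
    \mu\bigl((x+G)\cap(y+H)\bigr)\lesssim\frac{\mu(G)\mu(H)}{\mu(G+H)}.
  \]
  The two sides are comparable if $x-y\in G^{(1/2)}+H^{(1/2)}$.
\end{lemma}

\begin{proof}
  We use the identity
  $\int\mu(X\cap(u+Y))\,\mathrm{d}u=\mu(X)\mu(Y)$. The set
  $(x+G)\cap(y+H)$ lies in a translate of $G^{(2)}\cap H^{(2)}$. If
  $u=g-h$ with $g\in G$ and $h\in H$, then $G^{(3)}\cap(u+H^{(3)})$
  contains $g+(G^{(2)}\cap H^{(2)})$. Hence
  \[
    \mu(G+H)\,\mu(G^{(2)}\cap H^{(2)})\le\mu(G^{(3)})\mu(H^{(3)}),
  \]
  and \eqref{eq:doubling} gives the upper bound.

  Under the extra assumption, $(x+G)\cap(y+H)$ contains a translate
  of $G^{(1/2)}\cap H^{(1/2)}$. The set $G^{(1/4)}\cap(u+H^{(1/4)})$
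  lies in a translate of $G^{(1/2)}\cap H^{(1/2)}$, and is empty
  unless $u\in G+H$. Hence
  $\mu(G^{(1/4)})\mu(H^{(1/4)})\le\mu(G+H)\mu(G^{(1/2)}\cap H^{(1/2)})$.
\end{proof}

Fix a decomposition $\Q^d=V_1\oplus\dots\oplus V_q$ into invariant
subspaces with $V_i\cong\Q[x]/(p_i^{m_i})$. We identify rational
subspaces with their real spans. Let $\cV$ be the finite family of
subspaces
\[
  V=p_1(A)^{k_1}V_1\oplus\dots\oplus p_q(A)^{k_q}V_q,\qquad
  0\le k_i\le m_i.
\]
If $M$ is a polynomial in $A$, let $M_V$ be the induced map of
$\R^d/V$, with the quotient Euclidean norm, and let $\sigma_j(M_V)$
be its singular values. The characteristic polynomial of $A_V$ is
$\prod p_i^{k_i}$. So its eigenvalues are indexed by a union $J_V$
of blocks, and every union of blocks occurs, up to exchanging blocks
of equal factors.

Let $\vol_V(K)$ be the volume of the image of $K$ in $\R^d/V$,
normalised so that the image of $\Z^d$ has covolume one. In
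particular $\vol_{\R^d}(K)=1$. We have
$\vol_V(MK)=|\det M_V|\vol_V(K)$.

Call a body \emph{adapted} if it is a finite sum of bodies $M\B$,
where each $M$ is an invertible real polynomial in $A$. Let $P_i$ be
a non-zero integer matrix that is a multiple of the projection onto
$V_i$, and fix $\kappa\ge\max\{d+2,\|A\|,\|P_1\|,\dots,\|P_q\|\}$.
Since $A$ and the $P_i$ commute with $A$, every adapted body $K$
satisfies $AK\subset\kappa K$ and $P_iK\subset\kappa K$. The next
lemma is an approximate analogue of the fact that the canonical
filtration of a lattice \cite{Grayson} is preserved by its
symmetries.

\begin{lemma}\label{lem:volume}
  Let $K$ be an adapted body. Then
  \[
    \mu(\Pi K)\le\min_{V\in\cV}\vol_V(K)\lesssim\mu(\Pi K).
  \]
  If $\vol_V(K)>1$ for all $V\in\cV$ other than $\R^d$, then
  $\Pi(\kappa^{d+1}K)=\T^d$.
\end{lemma}

\begin{proof}
  The first inequality follows by projecting to the torus
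  $\T^d/\Pi V$.

  The spans of $\Z^d\cap\kappa^aK$, for $a=0,\dots,d+1$, form an
  increasing chain. So for some $a\le d$ the sets
  $\Z^d\cap\kappa^aK$ and $\Z^d\cap\kappa^{a+1}K$ span the same
  space $V$. As $A$ and the $P_i$ map the first set into the second,
  $V$ is invariant under all of them. Thus $V=\bigoplus(V\cap V_i)$,
  and $V\in\cV$.

  Since $V$ has a basis of integer vectors in $\kappa^aK$, we have
  \[
    V\subset(\Z^d\cap V)+(d\kappa^aK\cap V).
  \]
  As $2+d\kappa^a\le\kappa^{a+1}$, this has two consequences. First,
  $\Pi(K+V)\subset\Pi(\kappa^{d+1}K)$. Second, if $x,x'\in K$ and
  $x-x'\in\Z^d+V$, then $x-x'$ is congruent modulo $V$ to an integer
  vector in $\kappa^{a+1}K$, and hence $x-x'\in V$. So the image of
  $K$ in $\R^d/V$ injects into $\T^d/\Pi V$. By \eqref{eq:doubling},
  \[
    \vol_V(K)=\mu(\Pi(K+V))\le\mu(\Pi(\kappa^{d+1}K))\lesssim\mu(\Pi K).
  \]
  In particular $\vol_V(K)\le1$, so the assumption of the last
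  statement forces $V=\R^d$.
\end{proof}

If $L$ has singular values $\alpha_1\ge\dots\ge\alpha_e>0$ and
$0<a\le e$, the singular value function of $L$ is
\[
  \varphi^a(L)=\alpha_1\cdots\alpha_{k-1}\alpha_k^{a-k+1}
  =\min_{r>0}\,r^a\prod_j\max\{1,\alpha_j/r\},\qquad k=\lceil a\rceil.
\]
It is submultiplicative \cite{F88}. For $\dim V<s\le d$ put
\[
  \omega^s_V(M)=|\det M_V|\,\varphi^{s-\dim V}(M_V^{-1}).
\]

\begin{proposition}\label{pro:content}
  Let $M$ be a non-singular polynomial in $A$ with integer
  coefficients, and let $\psi>0$ be a number. Put
  $G=\{x\in\T^d : Mx\in B(0,\psi)\}$ and $E=y+G$, and define
  \[
    v(r)=\mu(G+B(0,r)),\qquad c=\inf_{0<r\le1}f(r)r^{-d}v(r).
  \]
  Then $\cH^f_\infty(E)\asymp c$. If $0<R\le1$ and
  $x\in y+G^{(1/2)}+B(0,R/2)$, then
  \begin{equation}\label{eq:local}
    \cH^f_\infty(E\cap B(x,R))\gtrsim cR^d/v(R).
  \end{equation}
  Moreover,
  \begin{equation}\label{eq:v}
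    v(r)\asymp\min_{V\in\cV}\prod_j\max\{\psi,r\sigma_j(M_V)\},
  \end{equation}
  and for $f(r)=r^s$ we have
  \begin{equation}\label{eq:c}
    c\asymp\min\Bigl\{1,\ \min_{V\in\cV,\ \dim V<s}
    \psi^{s-\dim V}\omega^s_V(M)\Bigr\}.
  \end{equation}
\end{proposition}

\begin{proof}
  We have $G=\ker M+\Pi(\psi M^{-1}\B)$, where the kernel is taken
  in $\T^d$. A maximal $r$-separated subset of $E$ has
  $\lesssim v(r)r^{-d}$ points, so $\cH^f_\infty(E)\lesssim c$. Let
  $\nu$ be the normalised restriction of $\mu$ to $E$. By
  Lemma~\ref{lem:homogeneous}, every ball of radius $r\le1$ has
  $\nu$-measure $\lesssim r^d/v(r)\le f(r)/c$, and $1\le f(1)/c$.
  Hence $\cH^f_\infty(X)\gtrsim c\,\nu(X)$ for all Borel sets $X$.
  This gives $\cH^f_\infty(E)\gtrsim c$. It also gives
  \eqref{eq:local}, since $\nu(B(x,R))\gtrsim R^d/v(R)$ by the same
  lemma.

  The set $G+B(0,r)$ is the preimage of $\Pi(\psi\B+rM\B)$ under the
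  measure preserving map $M$. The image of $\psi\B+rM\B$ in $\R^d/V$
  is comparable to an ellipsoid with semi-axes
  $\max\{\psi,r\sigma_j(M_V)\}$. So \eqref{eq:v} follows from
  Lemma~\ref{lem:volume}.

  Finally,
  \[
    r^{s-d}\prod_j\max\{\psi,r\sigma_j(M_V)\}
    =|\det M_V|\,r^{s-\dim V}
    \prod_j\max\Bigl\{1,\frac{\psi}{r\sigma_j(M_V)}\Bigr\}.
  \]
  Since $\det M_V$ is a non-zero integer, this is at least $1$ if
  $\dim V\ge s$ and $r\le1$, and also if $\dim V<s$ and $r>1$. It
  equals $1$ for $V=\R^d$ and $r=1$. Minimising over $r$ and $V$
  gives \eqref{eq:c}.
\end{proof}

The singular values of $A_V^n$ are $e^{n(l_j+o(1))}$, $j\in J_V$.
Hence $n^{-1}\log\omega^s_V(A^n)$ converges to
\[
  b_V(s)=\min_{u\in\R}\Bigl\{\sum_{j\in J_V}\max\{l_j,u\}-(s-\dim V)u\Bigr\},
\]
where the minimum is attained at some $u=l_k$. By
submultiplicativity,
\begin{equation}\label{eq:fekete}
  \omega^s_V(A^n)\ge e^{nb_V(s)}\qquad\text{for all }n.
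\end{equation}

\begin{lemma}\label{lem:exponent}
  Let $0<s\le d$ and $\tau>0$. Then $s\le s(\tau)$ if and only if
  $b_V(s)\ge(s-\dim V)\tau$ for all $V\in\cV$ with $\dim V<s$. The
  function $s(\tau)$ is less than $d$, non-increasing and left
  continuous. It is positive on $(0,\tau_*]$ and continuous on
  $(0,\tau_*)$.
\end{lemma}

\begin{proof}
  Put $N_{V,k}=\sum_{j\in J_V}\max\{l_j,l_k\}\ge\log|\det A_V|\ge0$.
  Choosing one of the two terms in each summand of \eqref{eq:s}, we
  see that
  \begin{equation}\label{eq:s2}
    s(\tau)=\min_{V\in\cV}\ \min_{k\,:\,\tau+l_k>0}
    \Bigl\{\dim V+\frac{N_{V,k}}{\tau+l_k}\Bigr\}.
  \end{equation}
  For $\dim V<s$, the inequality $b_V(s)<(s-\dim V)\tau$ means that
  $N_{V,k}<(s-\dim V)(\tau+l_k)$ for some $k$, and this forces
  $\tau+l_k>0$. The equivalence follows.

  The term with $V=0$ and $k=d$ is less than $d$. Monotonicity and
  left continuity are clear from \eqref{eq:s2}. If $V\ne\R^d$ and
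  $N_{V,k}=0$, then $|\det A_V|=1$ and $l_k\le l_j$ for all
  $j\in J_V$, whence $l_k\le-\tau_*$. So $s(\tau)>0$ for
  $\tau\le\tau_*$. Moreover, a term with $V\ne\R^d$ that enters
  \eqref{eq:s2} at some $\tau<\tau_*$ does so with the value
  $+\infty$, and causes no jump.
\end{proof}

From \eqref{eq:c}, \eqref{eq:fekete} and Lemma~\ref{lem:exponent} we
obtain, for $0<s\le d$ and fixed $\delta>0$,
\begin{align}
  \cH^s_\infty(E_n)&\lesssim e^{-\varepsilon n}
  &&\text{if }s>s(\tau)\text{ and }\psi(n)\le e^{-n\tau},
  \label{eq:small}\\
  \cH^s_\infty(E_n)&\gtrsim1
  &&\text{if }s\le s(\tau)\text{ and }\psi(n)\ge\delta e^{-n\tau},
  \label{eq:large}
\end{align}
where $\varepsilon=\varepsilon(s,\tau)>0$.

\begin{proof}[Proof of the upper bounds]
  If $\sum\cH^f_\infty(E_n)<\infty$, then $\limsup E_n$ has zero
  content, and hence zero $\cH^f$-measure. The same holds for
  $E_n'$. This proves the convergence parts of
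  Theorems~\ref{the:measure} and~\ref{the:recurrence}. By
  \eqref{eq:small}, $\dimh W_\tau\le s(\tau)$. If $\psi$ has lower
  order $\tau$, then $W(\psi)\subset W_{\tau'}$ for all
  $\tau'<\tau$, so $\dimh W(\psi)\le s(\tau)$ by left continuity.
\end{proof}

\section{The proof of Theorem~\ref{the:main}}\label{sec:main}

Write $E_n=y_n+G_n$, where $T^ny_n=z_n$ and
$G_n=T^{-n}B(0,\psi(n))$.

\begin{lemma}\label{lem:dense}
  Let $\cN\subset\N$ be infinite. Suppose that $\tau_*=\infty$, or
  that $\psi(n)\ge e^{-n\sigma}$ on $\cN$ for some $\sigma<\tau_*$.
  Then for all $\delta,\rho>0$ we have
  $G_n^{(\delta)}+B(0,\rho)=\T^d$ for all large $n\in\cN$.
\end{lemma}

\begin{proof}
  This set is $T^{-n}\Pi K_n$, where
  $K_n=\delta\psi(n)\B+\rho A^n\B$. By Lemma~\ref{lem:volume}
  applied to $\kappa^{-d-1}K_n$, it suffices to show that
  $\vol_V(K_n)\to\infty$ for each $V\ne\R^d$. With a constant
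  depending on $\delta$ and $\rho$,
  \[
    \vol_V(K_n)\gtrsim|\det A_V|^n\max\{1,\psi(n)\|A_V^{-n}\|\}.
  \]
  If $|\det A_V|\ge2$ we are done. Otherwise every irreducible
  factor belonging to $A_V$ has constant term $\pm1$. Then
  $\tau_*<\infty$ and $\|A_V^{-n}\|\ge e^{n\tau_*}$, so
  $\psi(n)\|A_V^{-n}\|\to\infty$.
\end{proof}

\begin{lemma}\label{lem:full}
  Suppose that $\cH^s_\infty(E_n)\gtrsim1$ on $\cN$, and that every
  ball meets $y_n+G_n^{(1/2)}$ for infinitely many $n\in\cN$. Then
  $W(\psi)$ is $\cH^s$-full and belongs to $\mathscr{G}^s$.
\end{lemma}

\begin{proof}
  Given $x$, $R\le1$ and $N$, there is $n\ge N$ in $\cN$ such that
  $x\in y_n+G_n^{(1/2)}+B(0,R/2)$. Since $v\le1$, \eqref{eq:local}
  gives $\cH^s_\infty(E_n\cap B(x,R))\gtrsim R^d$. Apply
  Lemma~\ref{lem:mtp} to $U_N=\bigcup_{n\ge N}E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  Let $\psi(n)=e^{-n\tau}$. We may assume that $s(\tau)>0$ when
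  proving the lower bounds. By \eqref{eq:large}, the first
  assumption of Lemma~\ref{lem:full} holds with $s=s(\tau)$ and
  $\cN=\N$. The second holds by Lemma~\ref{lem:dense} if
  $\tau<\tau_*$. It also holds if $\bigcup T^{-n}\{z_n\}$ is dense,
  since each $T^{-n}\{z_n\}$ is finite. This proves the statements
  on equality for $W_\tau$.

  If $\psi$ has lower order $\tau<\sigma<\tau_*$, then
  $\psi(n)\ge e^{-n\sigma}$ on an infinite set $\cN$. The same
  argument gives $\dimh W(\psi)\ge s(\sigma)$, and we let
  $\sigma\to\tau$.

  It remains to find targets with $W_\tau=\emptyset$ when
  $\tau\ge\tau_*$. Choose $V\in\cV$ such that the characteristic
  polynomial $p$ of $A_V$ is irreducible with $t(p)\le\tau$. Then
  $A_V$ is diagonalisable over $\mathbb{C}$, and it is an
  automorphism of the lattice $\Lambda$ which is the image of
  $\Z^d$. Write $\R^d/V=Y\oplus Z$, where $Y$ corresponds to the
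  eigenvalues of modulus $e^{-\tau}$, if any, and $Z$ to the larger
  ones. As $|\det A_V|=1$, there is a non-zero $w\in Z$. Choose
  $z_n$ that projects to $A_V^nw/n$ modulo $\Lambda$.

  Suppose that $x\in W_\tau$, and let $\xi\in\R^d/V$ represent its
  projection. For infinitely many $n$ we have
  \[
    \xi+k_n=w/n+A_V^{-n}\eta_n,\qquad k_n\in\Lambda,\quad
    |\eta_n|<e^{-n\tau}.
  \]
  The right side is bounded, so $k_n$ is constant along a
  subsequence. But the $Z$-component of the right side is
  $w/n+O(e^{-\varepsilon n})$, which tends to zero and is non-zero
  for large $n$. This is a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{the:zero}}\label{sec:zero}

Write $A=Se^N$, where $S$ is diagonalisable over $\mathbb{C}$, $N$
is nilpotent, and both are rational polynomials in $A$. Let $U_+$
and $U_0$ be the sums of the $V_i$ with $t(p_i)>\tau$ and
$t(p_i)=\tau$, respectively, and put $U=U_+\oplus NU_0$. Each $V_i$
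has one Jordan block of size $m_i$ for every root of $p_i$, so
$A|_U$ has characteristic polynomial $\chi_\tau$. We will apply the
preceding results to the restrictions of $T$ to the subtori $\Pi U$
and $\Pi U_+$. Identifying these with standard tori changes
distances only by bounded factors.

Let $Y\subset U_0$ be the real invariant subspace that corresponds
to the eigenvalues of modulus $e^{-\tau}$. Write $Y=Y_0\oplus NY$
with $Y_0$ invariant under $S$. Then $\dim Y_0=k_\tau$,
$Y_0\cap U=0$ and $NY=\sum_{j\ge1}N^jY_0$. The map
$(\xi,u)\mapsto\Pi\xi+u$ from $Y_0\times\Pi U$ to $\T^d$ is locally
bi-Lipschitz.

\begin{proof}[Proof of the upper bound]
  The map $A_U$ induces an automorphism of the torus $\T^d/\Pi U$.
  The maps $e^{-n\tau}A_U^{-n}$ are bounded on the image of $Y_0$,
  and tend to zero on the complementary invariant subspace. Hence
  there is a compact ball $D\subset Y_0$ such that every
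  $x\in W_\tau$ can be written as $x=\Pi\xi+u$ with $\xi\in D$ and
  $u\in\Pi U$. Since $|A^n\xi|\lesssim n^de^{-n\tau}$, for every
  $\tau'<\tau$ we have $T^nu\in B(0,e^{-n\tau'})$ for infinitely
  many $n$. By Theorem~\ref{the:main}, the set of such $u$ has
  dimension at most $s(\chi_\tau,\tau')$. Taking the product with
  $D$ adds $k_\tau$ to the dimension. Now let $\tau'\to\tau$.
\end{proof}

\begin{proof}[Proof of the lower bound]
  Let $\xi\in Y_0$ be so small that $|S^n\xi|\le\frac12e^{-n\tau}$
  for all $n$. Put $u_n=(e^{-nN}-I)\xi\in NU_0$, so that
  $A^n(\xi+u_n)=S^n\xi$. Then $\Pi\xi+u\in W_\tau$ for every $u$ in
  \[
    W^\xi=\limsup_{n\to\infty}\bigl(\Pi u_n+
    \{\,u\in\Pi U : T^nu\in B(0,\tfrac12e^{-n\tau})\,\}\bigr).
  \]
  If $U=0$, this completes the proof, so assume that $U\neq0$.

  We claim that for almost every $\xi$ the sequence $\Pi u_n$ is
  equidistributed in the torus $\Pi(NU_0)$. Let $\ell$ be a non-zero
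  rational linear form on $NU_0$. If $\ell$ vanished on $NY$, then
  $\bigcap_j\ker(\ell\circ A^j)$ would be a proper rational
  invariant subspace of $NU_0$ containing $NY$. The quotient would
  have no eigenvalue of modulus $e^{-\tau}$. This is impossible,
  since every irreducible factor belonging to $U_0$ has such a root.
  Thus $\ell\circ N^j$ is non-zero on $Y_0$ for some $j\ge1$. For
  almost every $\xi$, the polynomial $n\mapsto\ell(u_n)$ then has an
  irrational non-constant coefficient. There are only countably many
  $\ell$, so the claim follows from Weyl's theorem.

  By Lemma~\ref{lem:dense}, for any $\delta>0$ the sets
  $\{u\in\Pi U_+ : T^nu\in B(0,\delta e^{-n\tau})\}$ become dense in
  $\Pi U_+$ as $n\to\infty$. Since $\Pi U=\Pi U_+ +\Pi(NU_0)$,
  Lemma~\ref{lem:full} and \eqref{eq:large} apply on $\Pi U$ with
  $s=s(\chi_\tau,\tau)$, which is positive by
  Lemma~\ref{lem:exponent}. So $\cH^s(W^\xi)=\infty$ for almost
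  every small $\xi$. A set whose fibres over a set of positive
  measure in $\R^k$ have positive $\cH^s$-measure has dimension at
  least $k+s$ \cite[Theorem~7.7]{Mattila}. Hence
  $\dimh W_\tau\ge k_\tau+s$.
\end{proof}

\section{The proofs of Theorems~\ref{the:measure}
  and~\ref{the:recurrence}}\label{sec:measure}

We treat the two theorems together. Let $M_n=A^n$ for
Theorem~\ref{the:measure}. For Theorem~\ref{the:recurrence}, let
$M_n=A^n-I$ and $z_n=0$, and write $E_n$ for $E_n'$. Let $G_n$,
$v_n$ and $c_n$ be given by Proposition~\ref{pro:content} for $M_n$
and $\psi(n)$. Then $E_n=y_n+G_n$ with $M_ny_n=z_n$. We assume that
$f(1)=1$, so that $\mu(G_n)\le c_n\le1$, and that
$\sum c_n=\infty$.

\subsection{Reduction to Lebesgue measure}

Choose $0<\gamma_n\le c_n$ with $\gamma_n\to0$ and
$\sum\gamma_n=\infty$, taking $\gamma_n=c_n$ if $c_n\to0$. We have
$v_n(\gamma_n^{1/d})\gtrsim\gamma_n$. By \eqref{eq:doubling}, we
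also have $v_n(2r)\lesssim v_n(r)$ for all $r$, and
$v_n(r)\lesssim\mu(G_n)\le c_n$ for all sufficiently small $r$. By
repeated halving we find $R_n\le\gamma_n^{1/d}$ with
\[
  \gamma_n\lesssim v_n(R_n)\lesssim c_n.
\]
Put
\[
  C_n=\tfrac12\bigl(\psi(n)M_n^{-1}\B+R_n\B\bigr),\qquad
  H_n=\ker M_n+\Pi C_n,\qquad F_n=y_n+H_n.
\]
The sets $C_n$ and $H_n$ do not depend on the targets. We have
$\mu(F_n)\asymp v_n(R_n)$, so $\sum\mu(F_n)=\infty$. By
\eqref{eq:local}, $\cH^f_\infty(E_n\cap B(x,R_n))\gtrsim R_n^d$ for
all $x\in F_n$. By Lemma~\ref{lem:mtp}, it therefore suffices to
prove that $\mu(\limsup F_n)=1$.

For this we will use Lemma~\ref{lem:bc}. By
Lemma~\ref{lem:homogeneous}, its assumption on balls holds whenever
the conclusion of Lemma~\ref{lem:dense} does. By
Lemma~\ref{lem:homogeneous} again, \eqref{eq:qi} holds for a pair
$m<n$ if
\begin{equation}\label{eq:growth}
  \mu(H_m+H_n)\gtrsim\min\{1,e^{\varepsilon(n-m)}\mu(H_m)\}.
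\end{equation}
We also note that, by Lemma~\ref{lem:volume},
\begin{equation}\label{eq:Hm}
  \mu(H_m)=\mu(\Pi(M_mC_m))\le\vol_V(M_mC_m)\qquad
  \text{for all }V\in\cV.
\end{equation}

\subsection{Proof of Theorem~\ref{the:measure}}

For $m<n$ we have $\ker A^m\subset\ker A^n$. Hence, by
Lemma~\ref{lem:volume},
\begin{equation}\label{eq:sum}
  \mu(H_m+H_n)\asymp\min_{V\in\cV}|\det A_V|^n\vol_V(C_m+C_n).
\end{equation}
The term with $V=\R^d$ equals $1$. By \eqref{eq:Hm}, a term with
$|\det A_V|\ge2$ is at least $2^{n-m}\mu(H_m)$.

\emph{Case} (a). There are no other terms, so \eqref{eq:growth}
holds. Lemma~\ref{lem:dense} applies, and we are done.

\emph{Case} (b). By left continuity, we can choose
$0<\sigma<\sigma'<\tau_*$ with $s(\sigma)<s$. By \eqref{eq:small},
the indices with $\psi(n)<e^{-n\sigma}$ contribute a convergent
series. We discard them before carrying out the construction above,
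and Lemma~\ref{lem:dense} applies to the remaining indices. If $c_n$
does not tend to zero along these, Lemma~\ref{lem:full} completes
the proof. So assume that $c_n\to0$, in which case
$\mu(F_n)\asymp c_n$. We verify \eqref{eq:qi} for large $m<n$,
distinguishing two possibilities.

Suppose first that $\psi(n)\ge e^{-\sigma'(n-m)}\psi(m)$. Let
$V\ne\R^d$ have $|\det A_V|=1$, and put $D_k=\psi(k)\|A_V^{-k}\|$.
By the Jordan form, $\|A_V^{-k}\|\asymp k^a\rho^k$ with $a\ge0$ and
$\rho\ge e^{\tau_*}$. Hence $D_m\ge1$, $D_n\ge1$, and
$D_n/D_m\gtrsim e^{(\tau_*-\sigma')(n-m)}$. The images of $C_m$ and
$C_n$ in $\R^d/V$ have diameters comparable to $D_m$ and $D_n$. So
the image of $C_m+C_n$ contains $\gtrsim D_n/D_m$ disjoint
translates of the image of $C_m$. By \eqref{eq:Hm}, the term of $V$
in \eqref{eq:sum} is $\gtrsim e^{(\tau_*-\sigma')(n-m)}\mu(H_m)$.
This proves \eqref{eq:growth}.

Suppose next that $\psi(n)<e^{-\sigma'(n-m)}\psi(m)$. Since $c_m$ is
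small, \eqref{eq:c} gives a space $V$ with $a=s-\dim V>0$ and
$c_m\asymp\psi(m)^a\omega^s_V(A^m)<1$. From \eqref{eq:fekete} and
$\psi(m)\ge e^{-m\sigma}$ we get $b_V(s)<a\sigma$. Hence
$\omega^s_V(A^k)\lesssim e^{ka\sigma}$ for all $k$. By
submultiplicativity,
\[
  c_n\lesssim\psi(n)^a\omega^s_V(A^m)\,\omega^s_V(A^{n-m})
  \lesssim e^{-a(\sigma'-\sigma)(n-m)}c_m.
\]
As $\cV$ is finite, this gives
$\mu(F_m\cap F_n)\le\mu(F_n)\lesssim e^{-\varepsilon(n-m)}\mu(F_m)$.

\emph{Cases} (c) \emph{and} (d). We have $x\in F_n$ if and only if
$A^nx-z_n\in\Pi(A^nC_n)$. If $T$ is ergodic and $m\ne n$, then
$\det(A^n-A^m)\ne0$. So $(x,z)\mapsto(A^mx-z,A^nx-z)$ is a
surjective endomorphism of $\T^{2d}$, and it preserves Lebesgue
measure. Thus for $z_n=z$ the events $\{(x,z) : x\in F_n\}$ are
pairwise independent, an observation also used in \cite{CZ}. For
independent uniformly distributed $z_n$, the corresponding events
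are independent for any $A$. In both cases the Borel--Cantelli lemma
for pairwise independent events and Fubini's theorem give
$\mu(\limsup F_n)=1$ for almost all targets.

Finally, let $0<s\le s(\tau_*)$ and $\psi(n)=e^{-n\tau_*}$. The
series diverges by \eqref{eq:large}, while $W(\psi)$ is empty for
some targets by Theorem~\ref{the:main}. This proves the last
statement. \qed

\subsection{Proof of Theorem~\ref{the:recurrence}}

We use Gelfond's theorem that $|\lambda^n-1|=e^{o(n)}$ if $\lambda$
is an algebraic number of modulus one that is not a root of unity;
see \cite{EW}. It implies that the singular values of $A_V^n-I$ are
$e^{n(l_j^++o(1))}$, $j\in J_V$. Indeed, this is clear on the
invariant subspaces of eigenvalues off the unit circle. On the
remaining subspace the norm grows at most polynomially and the
determinant has modulus $e^{o(n)}$. In particular,
\[
  |\det(A_V^n-I)|=e^{n(h_V+o(1))},\qquad h_V=\sum_{j\in J_V}l_j^+,
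\]
and $h_V>0$ for $V\ne\R^d$ by Kronecker's theorem. Since these
determinants tend to infinity, the proof of Lemma~\ref{lem:dense}
applies to $M_n$, for any $\psi$.

Let $m<n$ and $g=\gcd(m,n)\le n/2$. The matrix $L=M_mM_nM_g^{-1}$ is
an integer polynomial in $A$, and its kernel contains $\ker M_m$ and
$\ker M_n$. These two groups intersect in $\ker M_g$, so comparing
orders gives $\ker M_m+\ker M_n=\ker L$. By Lemma~\ref{lem:volume},
\[
  \mu(H_m+H_n)\ge\mu(\Pi(LC_m))\asymp\min_{V\in\cV}
  \frac{|\det(A_V^n-I)|}{|\det(A_V^g-I)|}\vol_V(M_mC_m).
\]
For $V\ne\R^d$ the quotient of determinants is
$\gtrsim e^{nh_V/3}$. Together with \eqref{eq:Hm} this gives
\eqref{eq:growth}, and the zero--full law follows.

Now let $\psi$ have lower order $\tau$. The limit $b_V^+(s)$ of
$n^{-1}\log\omega^s_V(M_n)$ is $b_V(s)$ with $l_j^+$ in place of
$l_j$. The equivalence in Lemma~\ref{lem:exponent} holds for $b_V^+$
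and $s^+$, with the same proof, and $s^+$ is continuous. If
$s^+(\tau)<s\le d$, choose $\tau'<\tau$ with $s^+(\tau')<s$. Then
\eqref{eq:c} shows that $c_n$ decays exponentially. If
$0<s<s^+(\tau)$, choose $\tau<\sigma<\sigma'$ with
$s\le s^+(\sigma')$. Then \eqref{eq:c} shows that $c_n\gtrsim1$ for
the infinitely many $n$ with $\psi(n)\ge e^{-n\sigma}$. By the
zero--full law, $\dimh R(\psi)=s^+(\tau)$. \qed

\section{Examples}\label{sec:examples}

\begin{example}
  Suppose that $A$ is expanding and that the successive minima of
  $A^{-n}\Z^d$ are $e^{-n(h_j+o(1))}$. The conjecture in
  \cite[Section~1.1]{HHLW} then says that, for a fixed target, the
  dimension of $W_\tau$ is
  \begin{equation}\label{eq:conjecture}
    \min_k\frac{\sum_j\max\{l_j,l_k\}-\sum_j\max\{0,h_j-\tau-l_k\}}
    {\tau+l_k}.
  \end{equation}
  Take $\tau=\log2$ and
  \[
    A=\begin{pmatrix}2&0\\0&A_0\end{pmatrix},\qquad
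    A_0=\begin{pmatrix}0&-40\\1&40\end{pmatrix}.
  \]
  The eigenvalues are $20-6\sqrt{10}$, $2$ and $20+6\sqrt{10}$. Thus
  $0<l_1<l_2=\tau$ and $l_3>5l_2$, and the blocks are $\{1,3\}$ and
  $\{2\}$. The terms of \eqref{eq:s} for $k=1,2,3$ are
  \[
    2+\frac{l_2}{l_1+l_2},\qquad\frac52,\qquad\frac{3l_3}{l_2+l_3}.
  \]
  The first and the last exceed $5/2$, so $\dimh W_\tau=5/2$ for all
  targets.

  If $w$ is a shortest non-zero vector of $A_0^{-n}\Z^2$, then
  $A_0w$ is an independent lattice vector of comparable length. So
  both minima of this lattice are comparable to $40^{-n/2}$, and the
  $h_j$ are $\frac12(l_1+l_3)$, $\frac12(l_1+l_3)$ and $l_2$. The
  terms of \eqref{eq:conjecture} are therefore
  \[
    2+\frac{l_2}{l_1+l_2},\qquad3-\frac{l_1}{2l_2},\qquad
    \frac{3l_3}{l_2+l_3}.
  \]
  All three exceed $5/2$, so the conjecture is false.
\end{example}

\begin{example}
  Let $A$ be the direct sum of
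  $\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$ and an
  integer $m\ge3$, as in the last example of \cite{HPWZ}. Put
  $l=\log\frac{3+\sqrt5}{2}$ and $L=\log m$, so that $\tau_*=l$. For
  $\tau<l$ and all targets,
  \[
    \dimh W_\tau=\min\Bigl\{1+\frac{2l}{\tau+l},\
    \frac{2l+L}{\tau+l},\ \frac{3L}{\tau+L}\Bigr\}.
  \]
  For $\tau>l$ and almost every fixed target $z$,
  \[
    \dimh W_\tau=\min\Bigl\{1,\ \frac{L}{\tau-l},\
    \frac{2l+L}{\tau+l},\ \frac{3L}{\tau+L}\Bigr\}.
  \]
  For $z=0$, Theorem~\ref{the:zero} gives the dimension $1+L/(l+L)$
  at $\tau=l$, and $L/(\tau+L)$ for $\tau>l$. The latter is strictly
  smaller than the typical value. So beyond the threshold, the
  dimension depends on the target even among fixed targets for which
  it is positive.
\end{example}

\end{document}
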